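\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{props}[thm]{Properties}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\E}{\mathcal{E}}
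\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Prime ideals in completed quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify the prime ideals of the iterated skew power series ring $R$ obtained by completing any positively graded quantum nilpotent algebra, such as quantum matrices or $U_q(\mathfrak{n}^+)$, over any field. The spectrum of $R$ is a finite union of strata. After localising to a stratum, every ideal is generated by central elements, and we determine the centre: it is a Laurent polynomial ring over a localised complete toric ring. We deduce that $R$ is normally separated and catenary, and that its prime factors have bounded Goldie rank, which answers a question of Letzter and Wang. If the commutation parameters generate a torsion-free group, then all primes of $R$ are completely prime.
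\end{abstract}

\tableofcontents

\section{Introduction and motivation}

Let $k$ be a field, and consider an iterated skew power series ring
$$R = k[[x_1]][[x_2;\sigma_2,\delta_2]]\cdots[[x_N;\sigma_N,\delta_N]].$$
Two families account for most of the interest in such rings: Iwasawa algebras of soluble $p$-adic Lie groups, and completions of quantum algebras. In both, the basic problem is to find the prime ideals.

The general study of this problem was begun by Letzter \cite{Let}, and even deciding whether a single ideal is prime has turned out to be hard. Jones and Woods \cite{JW1} proved primeness in characteristic $p$ for a class of extensions with $\delta$ inner and $\sigma\delta=\delta\sigma$, provided that no power of $\sigma$ becomes inner on a suitable completion. They treated automorphisms of finite inner order in \cite{JW2}. Complete classifications are rarer. The models for ours are Ardakov's theorem that faithful primes in nilpotent mod-$p$ Iwasawa algebras are controlled by the centre \cite{Ard}, and the work of Letzter and Wang \cite{LW} on $q$-commutative power series rings, where every $\delta_j$ is zero.

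In this paper we solve the classification problem for the quantum family, with non-zero $\delta_j$ allowed.

\subsection{Completed quantum algebras}\label{subsec: setup}

A \emph{quantum nilpotent algebra}, or \emph{CGL extension}, is an iterated skew polynomial ring
$$A = k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
on which a torus $H=(k^\times)^r$ acts rationally by $k$-algebra automorphisms, in such a way that for each $j$:
\begin{itemize}[noitemsep]
\item $x_j$ is an $H$-eigenvector, and $\delta_j$ is locally nilpotent;
\item some $h_j\in H$ restricts to $\sigma_j$ on $k\langle x_1,\dots,x_{j-1}\rangle$, and multiplies $x_j$ by a scalar which is not a root of unity.
\end{itemize}
We write $\sigma_j(x_i)=\lambda_{ji}x_i$ for $i<j$. The action amounts to a grading of $A$ by the character lattice $X\cong\ZZ^r$. The words \emph{graded}, \emph{homogeneous} and \emph{weight} will refer to this grading. \textbf{Throughout the paper} we assume that
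\begin{equation}\tag{pos}\label{pos}
\text{there is a homomorphism }\deg\colon X\to\ZZ\text{ which is positive on the weights of }x_1,\dots,x_N.
\end{equation}
This holds for the standard examples: quantum affine spaces, one-parameter and multiparameter quantum matrices, quantum symplectic and Euclidean spaces, $U_q(\mathfrak n^+)$ and quantum Schubert cells.

Let $A_n$ be the part of $A$ of degree $n$. Our object of study is
$$R=\prod_{n\geq0}A_n,$$
the completion of $A$ at the ideal generated by $x_1,\dots,x_N$. Its elements are the formal sums of ordered monomials in the $x_j$, so it is an iterated skew power series ring as above. It is a complete local Noetherian domain. Completions of this kind were constructed by Wang \cite{Wang}.

The primes of $A$ itself are well understood. Goodearl and Letzter proved that they are completely prime for torsion-free parameters \cite{GL94}, and that $\Spec A$ is a finite union of spectra of commutative Laurent polynomial rings \cite{GL00}. Catenarity was proved by Goodearl and Launois \cite{GLa}. These results do not transfer formally to $R$, which usually has many non-zero primes meeting $A$ in zero (Example \ref{ex: matrices}). We are not aware of an earlier classification beyond the $q$-commutative case of \cite{LW}.

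\subsection{Control by the centre}

The algebra $A$ has finitely many graded prime ideals $J$. Let $\Spec_JR$ be the set of primes $P$ of $R$ for which $J$ is the largest graded ideal of $A$ contained in $P$. These sets partition $\Spec R$.

By \cite{GLa}, we may choose a non-zero homogeneous normal element $e_J\in A/J$ which lies in every non-zero graded prime of $A/J$. Put
$$C_J=(R/JR)[e_J^{-1}],\qquad Z_J=Z(C_J).$$

\begin{letterthm}[Theorem \ref{thm: control}]\label{A}
Every two-sided ideal of $C_J$ is generated by central elements, and extension and contraction are inverse bijections between the ideals of $Z_J$ and those of $C_J$. Consequently
$$\Spec R=\bigsqcup_J\Spec_JR,\qquad\text{with homeomorphisms}\qquad\Spec_JR\cong\Spec Z_J.$$
\end{letterthm}

The rings $Z_J$ can be written down. The centre of $(A/J)[e_J^{-1}]$ has a basis of units $z_\chi$, indexed by their weights, which form a sublattice $X_J\subseteq X$. Let $\Sigma_J$ be the set of $\chi\in X_J$ for which a single power of $e_J$ multiplies all of $z_\chi,z_\chi^2,z_\chi^3,\dots$ into $A/J$.

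\begin{letterthm}[Theorem \ref{thm: centre}]\label{B}
$\Sigma_J$ is a finitely generated saturated submonoid of $X_J$ with no non-zero units, and
$$Z_J\cong k[[\Sigma_J]][\Sigma_J^{-1}][w_1^{\pm1},\dots,w_t^{\pm1}],\qquad t=\operatorname{rank}X_J-\operatorname{rank}\Sigma_J.$$
\end{letterthm}

Thus the classification of the primes of $R$ is reduced to commutative algebra, together with finitely many lattices and cones which can be read off from $A$.

\subsection{Prime factors and chains of primes}

Letzter and Wang asked whether the Goldie ranks of the prime factors of a $q$-commutative power series ring are bounded \cite[Introduction]{LW}. The next theorem gives a positive answer for all of our rings $R$. It also extends the complete primeness theorem of \cite{GL94} to power series.

\begin{letterthm}[Theorem \ref{thm: rank}]\label{C}
The Goldie ranks of the prime factors of $R$ are bounded. If the $\lambda_{ji}$ generate a torsion-free subgroup of $k^\times$, then every prime ideal of $R$ is completely prime.
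\end{letterthm}

Recall that a ring is \emph{normally separated} if, whenever $P\subsetneq P'$ are primes, $P'/P$ contains a non-zero normal element of the factor ring by $P$.

\begin{letterthm}[Theorems \ref{thm: separation} and \ref{thm: catenary}]\label{D}
$R$ is normally separated and catenary. Every prime $P$ satisfies the height formula
$\operatorname{ht}(P)+\GK\gr(R/P)=N.$
\end{letterthm}

\subsection{Replacing filtered localisation}

The polynomial theory rests on Cauchon's localisation of $A/J$ to a quantum torus $T$. In $T$, conjugating an element by monomials and taking linear combinations separates it into central coordinates. When all $\delta_j$ vanish, the monomials are normal in $R$, and this argument passes to the limit \cite{LW}. In general, conjugation by a monomial of $T$ does not act on $R/JR$, even after inverting $e_J$.

Following the strategy of \cite{Ard} and \cite{JW1}, we therefore look for a complete overring of a prime factor of $R$ in which the required denominators exist. The filtered localisation theorem used in those papers needs the associated graded ring to be finite over its centre, which fails here. In \S\ref{sec: lattices} we use an injective module to construct instead a complete \emph{module}, on which regular elements act invertibly.

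The main point is that operators on this module which commute up to scalars have a slope decomposition. It follows that conjugation by the monomials of $T$ is uniformly bounded on the image of $T$, and this is enough to separate infinite series. In \S\ref{sec: ideals} we apply this twice: to the $e_J$-adic filtration to find the centre, and to the degree filtration to find the ideals.

\textbf{Note:} the argument needs the commutation scalars to lie in the trivially filtered field $k$. It gives no information about Iwasawa algebras, where group commutators are topologically close to $1$.

\section{Preliminaries}

Modules are right modules unless we say otherwise, and $Q(-)$ denotes a Goldie ring of quotients.

\subsection{Quantum nilpotent algebras}

A \emph{quantum torus} is an algebra with a basis of monomials in finitely many invertible generators which commute up to scalars. Its units are the non-zero scalar multiples of monomials, and its centre is spanned by monomials. Each of its ideals is generated by central elements \cite[Proposition 1.4]{GL98}. We use the following known facts.

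\begin{thm}\label{thm: known}
Let $J$ be a graded prime of $A$, and $B=A/J$.
\begin{enumerate}
\item \cite{GL00}, \cite[II.5.12, II.6.4]{BG} There are only finitely many such $J$. The ring $B$ is a domain, and every $H$-invariant central element of $Q(B)$ lies in $k$.
\item \cite[\S5.4]{Cau} The localisation of $B$ at some Ore set of homogeneous elements is a quantum torus $T$ on homogeneous generators, whose commutation scalars lie among the $\lambda_{ji}^{\pm1}$.
\item \cite{GLa} If $J'\supsetneq J$ is a graded prime, then $J'/J$ contains a non-zero homogeneous normal element of $B$.
\item \cite{GLa} $A$ is Auslander regular and Cohen--Macaulay, of GK dimension $N$.\qed
\end{enumerate}
\end{thm}

\subsection{Dimension}

Filter $R$ by the ideals $F_n=\prod_{m\geq n}A_m$, so that $\gr R=A$. This filtration is complete and $A$ is Noetherian. Hence the Rees ring is Noetherian, one-sided ideals are closed, and good filtrations induce good filtrations on submodules \cite[Chapter II]{LVO}. We give each factor ring of $R$ the quotient filtration.

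For a finitely generated $A$-module $W$, put $d(W)=\GK W$. For a finitely generated $R$-module $W$, put $d(W)=\GK\gr W$, using any good filtration. Equivalently, $d(W)$ is then the degree of polynomial growth of $\dim_kW/W\mathfrak m^n$, where $\mathfrak m$ is the maximal ideal of $R$. In both cases $d$ is unchanged if we twist a module over a factor ring by a $k$-algebra automorphism of that ring.

\begin{props}\label{props: dimension}
Let $\Lambda$ be $A$ or $R$.
\begin{enumerate}
\item $d$ is exact, and is integer-valued on non-zero modules. Modules of a given dimension have a positive multiplicity, which is additive and takes values in a discrete set. In particular, the cokernel of an injective endomorphism of $W\neq0$ has dimension less than $d(W)$.
\item (Gabber's maximality principle.) Let $V$ be a $\Lambda$-module whose non-zero finitely generated submodules all have dimension $m$, and let $W\subseteq V$ be finitely generated. Then the submodule
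$\{y\in V: d((y\Lambda+W)/W)\leq m-2\}$
is finitely generated.
\end{enumerate}
\end{props}

Part (i) is the usual theory of Hilbert series. It applies to ungraded $A$-modules too, because giving $x_1,\dots,x_N$ rapidly increasing degrees filters $A$ with associated graded ring a quantum affine space. Part (ii) is \cite[Theorem 1.14]{Bj}, stated in terms of dimension instead of grade. This is legitimate for $A$ by Theorem \ref{thm: known}(iv). The Auslander condition and the grade of a module lift from $A$ to $R$ \cite[Chapter III, \S2]{LVO}, so it is legitimate for $R$ as well.

\begin{lem}\label{lem: ideals}
Let $S\neq0$ be a factor ring of $R$, and $\mathfrak y$ an ideal of $S$ with right annihilator $\mathfrak a$.
\begin{enumerate}
\item $d(\mathfrak y)=d(S/\mathfrak a)$.
\item $d(W\otimes_S\mathfrak y)\leq d(W)$ for every finitely generated $S$-module $W$.
\item The largest right ideal of $S$ of dimension less than $d(S)$ is two-sided. It is zero if $S$ is prime.
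\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\mathfrak y$ has $m$ generators as a left ideal. Then $S/\mathfrak a$ embeds in $\mathfrak y^{\oplus m}$, and $\mathfrak y$ is a finitely generated $S/\mathfrak a$-module. This gives (i).

The induced filtration on $\mathfrak y$ is good, so there is a constant $c$ with $F_{n+c}\mathfrak y\subseteq\mathfrak yF_n$ for all $n$. Hence $W\otimes(\mathfrak y/\mathfrak yF_n)$ is a quotient of $(W/WF_{n+c})\otimes\mathfrak y$, whose dimension over $k$ is at most $m\dim_k(W/WF_{n+c})$. This gives (ii).

Finally, left multiplication does not increase the dimension of a right ideal, and non-zero ideals of a prime ring have zero annihilator. So (iii) follows from (i).
\end{proof}

\subsection{Strata and coordinates}\label{subsec: coordinates}

Let $P$ be a prime of $R$. If $a,b\in A$ and $aAb\subseteq P$, then $aRb\subseteq P$ because $P$ is closed. So $P\cap A$ is prime. As $X$ is torsion-free, the largest graded ideal inside $P\cap A$ is also prime. Thus the sets $\Spec_JR$ do partition $\Spec R$.

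If $A/J=k$, then $\Spec_JR=\{\mathfrak m\}$ and $C_J=k$, and there is nothing to prove about this stratum. \textbf{From here until the end of \S\ref{subsec: rank}}, fix a graded prime $J$ with $B:=A/J\neq k$, and write
$$\Bh=R/JR=\prod_nB_n,\qquad e=e_J,\qquad C=\Bh[e^{-1}],\qquad Z=Z(C).$$
The element $e$ exists by Theorem \ref{thm: known}(i) and (iii): multiply together one normal element from each non-zero graded prime of $B$. It has positive degree, and it is regular and normal in $\Bh$. Minimal primes over a graded ideal are graded, so
\begin{equation}\label{eqn: e}
\text{every non-zero graded ideal of $B$ contains a power of $e$.}
\end{equation}
A prime of $\Bh$ therefore belongs to the stratum of $J$ exactly when it does not contain $e$. So localisation identifies $\Spec_JR$ with $\Spec C$.

Let $T\supseteq B$ be as in Theorem \ref{thm: known}(ii), and put $\Gamma=T^\times$. By Theorem \ref{thm: known}(i), central monomials of equal weight are proportional. Hence
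$$Z(T)=\bigoplus_{\chi\in X_J}kz_\chi$$
for a sublattice $X_J\subseteq X$, where $z_\chi$ has weight $\chi$. We normalise so that $z_\chi z_{\chi'}=z_{\chi+\chi'}$. Applying \eqref{eqn: e} to the ideal $\{b\in B: bz_\chi\in B\}$ shows that $z_\chi\in B[e^{-1}]$, so $Z(T)$ is also the centre of $B[e^{-1}]$.

Every non-zero graded ideal of $T$ contains some $z_\chi$, and so equals $T$. This applies to $eT$, which is two-sided because $T$ is a Noetherian localisation of $B$ \cite[Chapter 10]{GW}. Thus $e\in\Gamma$.

Set $Y=\Gamma/(\Gamma\cap Z(T))$, a finitely generated abelian group. Choose a representative $y_\nu\in\Gamma$ for each $\nu\in Y$, with $y_0=1$. Each $t\in T$ is uniquely a finite sum
$$t=\sum_{\nu\in Y}y_\nu t^{(\nu)},\qquad t^{(\nu)}\in Z(T).$$
Under conjugation, $\Gamma$ acts on the spaces $y_\nu Z(T)$ through pairwise distinct characters. By linear independence of characters,
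\begin{equation}\label{eqn: average}
y_\nu t^{(\nu)}\text{ is a $k$-linear combination of conjugates }\gamma^{-1}t\gamma,\text{ with }\gamma\in\Gamma.
\end{equation}
These characters take values in the group generated by the $\lambda_{ji}$. If that group is torsion-free, then so is $Y$.

Finally, $C$ is a subring of the ring of series $\sum_{n\geq n_0}t_n$, where $t_n\in T$ has degree $n$.

\begin{defn}
The \emph{coordinates} of $f=\sum_nf_n\in C$ are the series $f^{(\nu)}=\sum_nf_n^{(\nu)}$, for $\nu\in Y$. A subset $\Xi\subseteq X_J$ \emph{has a common denominator} if there exists $m$ such that $e^mz_\chi\in B$ for all $\chi\in\Xi$.
\end{defn}

A series which commutes with $B$ commutes with $T$, and $B$ is graded with each $B_n$ finite-dimensional. It follows that $Z$ consists of the formal sums $\sum_\chi c_\chi z_\chi$, with $c_\chi\in k$, whose support has a common denominator.

It is not yet clear that the coordinates of an element of $C$ belong to $C$. We prove this in Proposition \ref{propn: coordinates}.

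\section{Lattice modules}\label{sec: lattices}

\subsection{Lattices and orders}

In this section $D$ is a $k$-algebra. Modules over $D$ are left modules, and their endomorphisms are written on the right.

\begin{defn}
A \emph{lattice module} is a $D$-module $M$, together with an automorphism $\pi$ and a submodule $L$, such that
$$L\pi\subseteq L,\qquad L/L\pi\text{ has finite length},\qquad M=\bigcup_nL\pi^{-n},\qquad L=\varprojlim_nL/L\pi^n.$$
We topologise $M$ by the submodules $L\pi^n$.
\begin{itemize}
\item A \emph{lattice} in $M$ is a submodule lying between $L\pi^a$ and $L\pi^{-a}$ for some $a$.
\item The \emph{rank} $\rho(M)$ is the length of $L/L\pi$.
\item A \emph{part} of $M$ is a closed submodule $V$ with $V\pi=V$. It is a lattice module with respect to $L\cap V$.
\item The \emph{order} of a $D$-endomorphism $f$ is
$$\ord f=\sup\{n: L\pi^mf\subseteq L\pi^{m+n}\text{ for all }m\in\ZZ\}.$$
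\end{itemize}
\end{defn}

The endomorphisms of order greater than $-\infty$ form a $k$-algebra $\E(M)$, and $\ord$ is a separated ring filtration on it. In particular, taking $k$-linear combinations cannot lower the order. If $f$ preserves a part $V$, we write $\ord_Vf$ for the order of its restriction, so that $\ord_Vf\geq\ord f$.

\begin{lem}\label{lem: approx}
Let $M$ be a lattice module.
\begin{enumerate}
\item Let $K\subseteq L$ be a submodule which contains $\sum_{n\geq0}m_n\pi^n$ whenever all $m_n\in K$. Then $V=\bigcup_nK\pi^{-n}$ is a part, and $K$ is a lattice in $V$. If $K+L\pi=L$, then $K=L$.
\item Let $K_1\supseteq K_2\supseteq\cdots$ be closed submodules of $L$. Then $K_n\subseteq L\pi+\bigcap_iK_i$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The images of $L\cap K\pi^{-n}$ in $L/L\pi$ form an ascending chain, which is constant from some $n=a$ onwards. If $\overline V$ is the closure of $V$, it follows that
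$$L\cap\overline V=(L\cap K\pi^{-a})+(L\cap\overline V)\pi.$$
Iterating this, we write any element of $L\cap\overline V$ as $\sum_nm_n\pi^n$ with $m_n\in K\pi^{-a}$. Hence $L\cap\overline V\subseteq K\pi^{-a}$, which proves the first statement. If $K+L\pi=L$, then $\overline V=M$ and we may take $a=0$.

(ii) For each $a\geq1$, the chain $K_n+L\pi^a$ is eventually constant, equal to $K^{(a)}$ say. We have $K^{(a)}=K^{(a+1)}+L\pi^a$. By completeness, $K^{(1)}=L\pi+\bigcap_aK^{(a)}$. As each $K_i$ is closed, $\bigcap_aK^{(a)}\subseteq\bigcap_iK_i$.
\end{proof}

The hypothesis of (i) holds for closed submodules $K\subseteq L$ with $K\pi\subseteq K$, and for finite sums of these. Two consequences will be used below. A proper part of $M$ has smaller rank than $M$. Also, if $M=V_1+\dots+V_s$ is a sum of parts, then $\sum_i(L\cap V_i)$ is a lattice in $M$.

\subsection{Constructing lattice modules}

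Let $U$ be a Noetherian $k$-algebra with a regular normal element $\pi$. Suppose that $U/\pi U$ is a non-zero factor ring of $A$, of dimension $\ell$. A $U$-module is \emph{negligible} if it has a finite filtration by finitely generated $U/\pi U$-modules of dimension less than $\ell$. This property passes to subquotients and extensions. It also passes to \emph{twists} of a module by conjugation by powers of $\pi$.

\begin{propn}\label{propn: construction}
There are a non-zero lattice module $M$ and a $k$-algebra homomorphism $U[\pi^{-1}]\to\E(M)$, sending $\pi$ to $\pi$, with the following properties.
\begin{enumerate}
\item For $y\in U[\pi^{-1}]$, we have $\ord y\geq n$ if and only if $(yU+\pi^nU)/\pi^nU$ is negligible.
\item Let $b\in U$ be regular, and let $W$ be the quotient of $U/bU$ by its $\pi$-power torsion submodule. If $W/W\pi$ is negligible, then $b$ is a unit in $\E(M)$.
\end{enumerate}
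\end{propn}

\begin{proof}
Call a cyclic $U/\pi U$-module \emph{critical} if it has dimension $\ell$ and its proper quotients are negligible. Let $E$ be the injective hull, over $U$, of a direct sum of critical modules containing one of each isomorphism type. Put $D=\End_U(E)$.

No non-zero submodule of $E$ is negligible, so negligible modules have no non-zero maps to $E$. If $W'$ is critical, then every non-zero map $W'\to E$ is injective, and every other map $W'\to E$ factors through it. So $\Hom_U(W',E)$ is a simple $D$-module.

By Property \ref{props: dimension}(i), any finitely generated module $W'$ killed by a power of $\pi$ has a finite filtration with critical or negligible factors. Hence $\Hom_U(W',E)$ has finite length over $D$, and it vanishes exactly when $W'$ is negligible.

Write $U_\pi=U[\pi^{-1}]$, and define
$$M=\{\varphi\in\Hom_U(U_\pi,E):\varphi(\pi^aU)=0\text{ for some }a\},\qquad L=\{\varphi\in M:\varphi(U)=0\}.$$
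Let $y\in U_\pi$ act by $(\varphi y)(u)=\varphi(yu)$. Then $L\pi^n$ consists of the maps which vanish on $\pi^{-n}U$. Since $E$ is injective, $L/L\pi^n=\Hom_U(\pi^{-n}U/U,E)$ for $n\geq0$. It follows that $M$ is a non-zero lattice module.

(i) The inclusion $L\pi^my\subseteq L\pi^{m+n}$ says that every map vanishing on $\pi^{-m}U$ also vanishes on $y\pi^{-m-n}U$. This holds if and only if $(y\pi^{-m-n}U+\pi^{-m}U)/\pi^{-m}U$ is negligible. That module is a twist of the one in the statement.

(ii) Suppose that $\varphi b=0$ and $\varphi(\pi^aU)=0$. Then $\varphi$ factors through $W[\pi^{-1}]/W\pi^a$. This is a union of modules filtered by twists of $W/W\pi$, so $\varphi=0$. Thus $b$ acts injectively.

Choose $c$ such that $\pi^c$ kills the $\pi$-power torsion in $U/bU$. Then $y\in U_\pi$ and $by\in U$ imply $y\in\pi^{-c}U$. So, given $\psi\in L\pi^c$, the rule $by+u\mapsto\psi(y)$ defines a homomorphism $bU_\pi+U\to E$. Any extension of it to $U_\pi$ is an element $\varphi\in L$ with $\varphi b=\psi$. Hence $L\pi^c\subseteq Lb$.

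The same $c$ works for every $\pi^mb\pi^{-m}$, so $L\pi^{m+c}\subseteq L\pi^mb$ for all $m$. Therefore $b$ is bijective and $\ord b^{-1}\geq-c$.
\end{proof}

\subsection{Slopes}

Let $M$ be a lattice module. \textbf{Throughout this subsection}, $G$ is a subgroup of $\E(M)^\times$ which contains $k^\times$ and $\pi$, and for which $G/k^\times$ is finitely generated and abelian.

\begin{defn}
Let $V$ be a $G$-stable part. An element $\gamma\in G$ is \emph{bounded on $V$} if it maps some lattice of $V$ into itself. Equivalently, $\ord_V\gamma^n$ is bounded below for $n\geq0$. We call $V$ \emph{isoclinic} if, for every $\gamma\in G$, at least one of $\gamma$ and $\gamma^{-1}$ is bounded on $V$.
\end{defn}

The next result is a weak form of the Dieudonn\'e--Manin slope decomposition. Its proof adapts the tidying procedure of Willis \cite{Wil}.

\begin{propn}\label{propn: slopes}
$M$ is a finite sum of isoclinic $G$-stable parts.
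\end{propn}

\begin{proof}
Suppose that neither $\gamma$ nor $\gamma^{-1}$ is bounded on $M$. By induction on the rank, it is enough to write $M$ as a sum of two proper $G$-stable parts.

For $i\geq0$, put
$$L_i=\bigcap_{j=0}^iL\gamma^{-j},\qquad L_{-i}=L_i\gamma^i=\bigcap_{j=0}^iL\gamma^j.$$
These are lattices, and $\pi$ maps each into itself. The map $\gamma$ induces injections $L_{i+1}/L_{i+2}\to L_i/L_{i+1}$ between modules of finite length, so these are eventually bijective. Replacing $L$ by a suitable $L_i$, we may assume that they are all bijective.

Then, for all $i,j\geq0$,
$$L_i=L_{i+j}\gamma^j+L_{i+1}\subseteq L_{-j}+L_{i+1}.$$
Consequently $L=L_{-j}+L_j$ for all $j$. Put $K^\pm=\bigcap_{j\geq0}L_{\pm j}$. Lemma \ref{lem: approx}(ii) gives $L=K^++K^-+L\pi$, and so $L=K^++K^-$ by Lemma \ref{lem: approx}(i).

By the same lemma, $V^\pm=\bigcup_nK^\pm\pi^{-n}$ is a part in which $K^\pm$ is a lattice, and $M=V^++V^-$. The part $V^\pm$ is the set of $m\in M$ for which $\{m\gamma^{\pm n}:n\geq0\}$ lies in some lattice. It is $G$-stable, because $G$ commutes with $\gamma$ up to scalars. Finally, $K^\pm\gamma^{\pm1}\subseteq K^\pm$, so $\gamma^{\pm1}$ is bounded on $V^\pm$, and hence $V^\pm\neq M$.
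\end{proof}

Let $V$ be a non-zero $G$-stable part, and $L'$ a lattice in $V$. The \emph{index}
$$\iota_V(\gamma)=\operatorname{length}\frac{L'}{L'\cap L'\gamma}-\operatorname{length}\frac{L'\gamma}{L'\cap L'\gamma}$$
is independent of $L'$. It defines a homomorphism $\E(V)^\times\to\ZZ$, and $\iota_V(\pi)=\rho(V)$. Directly from the definitions,
\begin{equation}\label{eqn: index}
\iota_V(\gamma)\geq\rho(V)\ord_V\gamma.
\end{equation}
A bounded element has non-negative index. If its index is zero, it maps some lattice \emph{onto} itself, and so its inverse is bounded too. It follows that
\begin{equation}\label{eqn: bounded}
\text{if $V$ is isoclinic, then $\gamma\in G$ is bounded on $V$ if and only if $\iota_V(\gamma)\geq0$.}
\end{equation}

\begin{cor}\label{cor: uniform}
Let $M\neq0$. There are homomorphisms $v_1,\dots,v_s\colon G\to\mathbb Q$, each with cyclic image, and a constant $\kappa$, such that for all $\gamma\in G$:
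\begin{enumerate}
\item $|\ord\gamma-\min_iv_i(\gamma)|\leq\kappa$;
\item $\ord(\gamma^{-1}f\gamma)\geq\ord f-\kappa$ for every $f$ in the $k$-linear span of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
First let $V\neq0$ be isoclinic, and put $v=\iota_V/\rho(V)$. By \eqref{eqn: bounded}, every element of $\ker v$ is bounded on $V$, as is its inverse. Since $\ker v$ is finitely generated and abelian modulo scalars, $\ord_V$ is bounded below on all of $\ker v$. The subgroup generated by $\ker v$ and $\pi$ has finite index in $G$. Together with \eqref{eqn: index}, this gives a constant $\kappa_V$ such that
$$v(\gamma)-\kappa_V\leq\ord_V\gamma\leq v(\gamma)\qquad\text{for all }\gamma\in G.$$
In particular, $\ord_V(\gamma^{-1}f\gamma)\geq\ord_Vf-2\kappa_V$ for all $f\in\E(V)$.

Now write $M=V_1+\dots+V_s$ as in Proposition \ref{propn: slopes}, with each $V_i\neq0$. The lattice $\sum_i(L\cap V_i)$ contains some $L\pi^a$. Every $f$ in the span of $G$ preserves each $V_i$, and so
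$$\min_i\ord_{V_i}f-a\leq\ord f\leq\min_i\ord_{V_i}f.$$
Both statements follow.
\end{proof}

We will use this in the following form, with the notation of \S\ref{subsec: coordinates}.

\begin{cor}\label{cor: components}
Let $T\to\E(M)$ be a $k$-algebra homomorphism, where $M\neq0$. Suppose that $\pi$ commutes up to scalars with the image of $\Gamma$. Then there is a constant $\kappa$ such that
$$\ord\big(y_\nu t^{(\nu)}\big)\geq\ord t-\kappa\qquad\text{for all }t\in T\text{ and }\nu\in Y.$$
\end{cor}

\begin{proof}
Let $G$ be generated by $\pi$ and the image of $\Gamma$. Combine \eqref{eqn: average} with Corollary \ref{cor: uniform}(ii).
\end{proof}

\section{Ideals in a stratum}\label{sec: ideals}

\subsection{Common denominators and the centre}

\begin{propn}\label{propn: coordinates}
$ $
\begin{enumerate}
\item There are homomorphisms $v_1,\dots,v_s\colon X_J\to\mathbb Q$ such that a subset of $X_J$ has a common denominator if and only if every $v_i$ is bounded below on it.
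\item All coordinates of an element of $C$ lie in $Z$. In particular, $f\mapsto f^{(0)}$ is a $Z$-linear retraction of $C$ onto $Z$.
\end{enumerate}
\end{propn}

\begin{proof}
Apply Proposition \ref{propn: construction} with $U=B$ and $\pi=e$, so that $\ell=d(B)-1$. Let $M$ be the resulting lattice module.

Let $b\in B$ be non-zero and homogeneous. The module $W$ of Proposition \ref{propn: construction}(ii) is then graded, with $d(W)\leq\ell$, and $e$ acts injectively on it. The Hilbert series of $W/We$ is $1-u^{\deg e}$ times that of $W$, so $W/We$ is negligible. Hence $b$ is a unit in $\E(M)$, and the action of $B$ extends to $T$. Since $e\in\Gamma$, Corollaries \ref{cor: uniform} and \ref{cor: components} apply, with $G$ the image of $\Gamma$.

By Proposition \ref{propn: construction}(i), the elements of $B[e^{-1}]$ of non-negative order are those $y$ with $d((yB+B)/B)\leq d(B)-2$. Every non-zero finitely generated submodule of $B[e^{-1}]$ has dimension $d(B)$. So, by Property \ref{props: dimension}(ii), these elements all lie in $e^{-c}B$ for some $c$. Thus, for $y\in B[e^{-1}]$,
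$$y\in e^nB\quad\Longrightarrow\quad\ord y\geq n\quad\Longrightarrow\quad y\in e^{n-c}B.$$
It follows that $\Xi\subseteq X_J$ has a common denominator if and only if $\ord z_\chi$ is bounded below for $\chi\in\Xi$. Now (i) follows from Corollary \ref{cor: uniform}(i), on setting $v_i(\chi)=v_i(z_\chi)$.

For (ii), let $f\in e^{-m}\Bh$ and fix $\nu\in Y$. Suppose that $z_\chi$ occurs in $f^{(\nu)}$. Then some homogeneous component $g\in e^{-m}B$ of $f$ has $g^{(\nu)}$ equal to a non-zero multiple of $z_\chi$, because the elements $y_\nu z_{\chi'}$ have distinct weights. By Corollary \ref{cor: components},
$$\ord z_\chi\geq\ord(y_\nu^{-1})-m-\kappa.$$
This bound does not depend on $\chi$. So the support of $f^{(\nu)}$ has a common denominator, and $f^{(\nu)}\in Z$.
\end{proof}

We can now prove Theorem \ref{B}. Here $k[[\Sigma]]$ denotes the ring of all formal sums $\sum_{\chi\in\Sigma}c_\chi z_\chi$.

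\begin{thm}\label{thm: centre}
The set $\Sigma=\Sigma_J$ is a finitely generated saturated submonoid of $X_J$, and $\deg$ is positive on $\Sigma\setminus\{0\}$. Moreover
$$Z=k[[\Sigma]][\Sigma^{-1}][w_1^{\pm1},\dots,w_t^{\pm1}],$$
where the $w_i$ are the elements $z_\chi$ for $\chi$ in a basis of a complement to $\ZZ\Sigma$ in $X_J$.
\end{thm}

\begin{proof}
By Proposition \ref{propn: coordinates}(i),
$$\Sigma=\{\chi\in X_J:v_i(\chi)\geq0\text{ for all }i\}.$$
So $\Sigma$ is saturated, and it is finitely generated by Gordan's lemma. The subgroup $\ZZ\Sigma$ is then also saturated, and so has a complement.

A set with a common denominator has only finitely many elements below any given degree, since each $B_n$ is finite-dimensional. This applies to $\Sigma$, and so $\deg$ is positive on its non-zero elements.

By Dickson's lemma, a subset of $X_J$ on which all $v_i$ are bounded below lies in finitely many translates of $\Sigma$. The converse is clear. Hence $Z=\sum_{\chi\in X_J}k[[\Sigma]]z_\chi$. Grouping the terms according to their cosets modulo $\ZZ\Sigma$ gives the result.
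\end{proof}

\subsection{Pure ideals}\label{subsec: pure}

\begin{defn}
Let $I$ be an ideal of $C$, and put $S=\Bh/(I\cap\Bh)$.
\begin{itemize}
\item $I$ is \emph{pure} if $S\neq0$ and every non-zero right ideal of $S$ has dimension $d(S)$.
\item $I$ is \emph{split} if, for all $f\in C$, we have $f\in I$ exactly when $f^{(\nu)}\in I$ for all $\nu\in Y$.
\end{itemize}
\end{defn}

Prime ideals are pure, by Lemma \ref{lem: ideals}(iii).

\begin{lem}\label{lem: action}
Let $I$ be pure. There are a non-zero lattice module $M$ and $k$-algebra homomorphisms $C\to\E(M)$ and $T\to\E(M)$, which agree on $B[e^{-1}]$ and whose images commute with $\pi$, such that:
\begin{enumerate}
\item elements of $F_n\Bh$ have order at least $n$;
\item regular elements of $S$ act as units of $\E(M)$;
\item the kernel of $C\to\E(M)$ is $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be a central variable, and apply Proposition \ref{propn: construction} to the Rees ring
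$$U=\bigoplus_{n\in\ZZ}(F_nS)\pi^{-n}\subseteq S[\pi^{\pm1}].$$
Here $U/\pi U=\gr S$ and $\ell=d(S)$. Since $F_nS\subseteq\pi^nU$, we obtain (i).

If $b\in S$ is regular, then the module $W/W\pi$ of Proposition \ref{propn: construction}(ii) is $\gr(S/bS)$. This is negligible by Property \ref{props: dimension}(i), which proves (ii). The element $e$ is regular in $S$, so the action extends to $S[e^{-1}]=C/I$.

Let $0\neq s\in S$. The module $sU/s\pi U$ is the associated graded module of $sS$ for a good filtration, so by purity it is not negligible. By the Artin--Rees lemma, $sU\cap\pi^nU\subseteq s\pi U$ for some $n$. Hence $(sU+\pi^nU)/\pi^nU$ is not negligible, and $\ord s<n$. Thus $S$ acts faithfully, which proves (iii).

To extend the action of $B$ to $T$, it is now enough to show that non-zero homogeneous elements of $B$ are regular in $S$. They form an Ore set in $B$. So the elements of $S$ which are killed on the right by one of them form an $(S,B)$-subbimodule $K$ of $S$. As $K$ is a finitely generated left ideal, a single such $b$ satisfies $Kb=0$. Then $K\cdot BbB=0$, so $K$ is killed by a power of $e$ by \eqref{eqn: e}. Hence $K=0$. The other side is symmetric.
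\end{proof}

\begin{propn}\label{propn: pure}
Pure ideals are split.
\end{propn}

\begin{proof}
Let $I$ be pure. Take $M$ from Lemma \ref{lem: action} and $\kappa$ from Corollary \ref{cor: components}. Let $f=\sum_nf_n\in C$, and write $f_{<n}=\sum_{j<n}f_j\in T$.

As $f\in e^{-m}\Bh$ for some $m$, Lemma \ref{lem: action}(i) gives a constant $a$ such that
\begin{equation}\label{eqn: tails}
\ord f_n\geq n-a\qquad\text{and}\qquad\ord(f-f_{<n})\geq n-a\qquad\text{for all }n.
\end{equation}
By Proposition \ref{propn: coordinates}, each $f^{(\nu)}$ lies in $C$. So it too acts on $M$, and it is the limit in $\E(M)$ of its partial sums $f_{<n}^{(\nu)}$. Applying Corollary \ref{cor: components} to each $f_j$ with $j\geq n$, we obtain
\begin{equation}\label{eqn: tails 2}
\ord\big(y_\nu f^{(\nu)}-y_\nu f_{<n}^{(\nu)}\big)\geq n-a-\kappa\qquad\text{for all }n\text{ and all }\nu.
\end{equation}

Suppose that $f\in I$, so that $f$ acts as zero. Then $\ord f_{<n}\geq n-a$ by \eqref{eqn: tails}, and so $\ord(y_\nu f_{<n}^{(\nu)})\geq n-a-\kappa$ by Corollary \ref{cor: components}. By \eqref{eqn: tails 2}, the operator $y_\nu f^{(\nu)}$ has order at least $n-a-\kappa$ for every $n$, and so it is zero. As $y_\nu$ is invertible, $f^{(\nu)}\in I$.

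Conversely, suppose that every $f^{(\nu)}$ lies in $I$. By \eqref{eqn: tails 2}, each term of the finite sum $f_{<n}=\sum_\nu y_\nu f_{<n}^{(\nu)}$ has order at least $n-a-\kappa$. By \eqref{eqn: tails}, so does $f$. This holds for all $n$, so $f\in I$.
\end{proof}

\subsection{The control theorem}

The following result contains Theorem \ref{A}.

\begin{thm}\label{thm: control}
Every ideal $I$ of $C$ is split, and satisfies $I=(I\cap Z)C$. Every ideal $\mathfrak b$ of $Z$ satisfies $\mathfrak bC\cap Z=\mathfrak b$. The map which sends $\mathfrak p$ to the preimage of $\mathfrak pC$ in $R$ is a homeomorphism $\Spec Z\to\Spec_JR$.
\end{thm}

\begin{proof}
Suppose that some ideal is not split, and let $I$ be maximal among such ideals. Then $I\neq C$. By Proposition \ref{propn: pure}, $I$ is not pure, and in particular it is not prime.

Put $S=\Bh/(I\cap\Bh)$. Let $K\neq0$ be the largest right ideal of $S$ of dimension less than $d(S)$, and let $\mathfrak a$ be its right annihilator in $\Bh$. By Lemma \ref{lem: ideals}, $K$ is an ideal and $d(\Bh/\mathfrak a)<d(S)$. By exactness of $d$, no power of $\mathfrak a$ lies in $I$.

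Therefore the ideal $\mathfrak aC$ strictly contains $I$, and there is a prime $I'\supseteq I$ which does not contain $\mathfrak aC$. Both $\mathfrak aC$ and $I'$ are split, by the maximality of $I$. Choose $f\in\mathfrak aC\setminus I'$. Then some coordinate $c$ of $f$ lies outside $I'$, and $c\in\mathfrak aC$.

The element $c$ is central and is not nilpotent modulo $I$. It is a zero divisor modulo $I$, because $Kc=0$. For $n$ large enough, Fitting's lemma gives
$$I=\{g\in C:gc^n\in I\}\cap(I+c^nC).$$
Both ideals on the right strictly contain $I$, and so are split. An intersection of split ideals is split, which is a contradiction. So all ideals are split.

The retraction of Proposition \ref{propn: coordinates}(ii) shows that $\mathfrak bC\cap Z=\mathfrak b$. In particular, $I$ and $(I\cap Z)C$ have the same intersection with $Z$. A split ideal is determined by that intersection, so $I=(I\cap Z)C$.

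These inverse bijections preserve inclusions and products of ideals, and so give a homeomorphism $\Spec Z\cong\Spec C$. We identified $\Spec C$ with $\Spec_JR$ in \S\ref{subsec: coordinates}.
\end{proof}

\section{Prime factors and chains of primes}

\subsection{Goldie ranks}\label{subsec: rank}

There are finitely many strata, and we saw in \S\ref{subsec: coordinates} that $Y$ is torsion-free whenever the $\lambda_{ji}$ generate a torsion-free group. So Theorem \ref{C} follows from the next result.

\begin{thm}\label{thm: rank}
Let $m$ be the order of the torsion subgroup of $Y$, and let $P\in\Spec_JR$. Then $R/P$ embeds in $M_m(F)$ for some division ring $F$. In particular, $R/P$ has Goldie rank at most $m$, and it is a domain if $m=1$.
\end{thm}

\begin{proof}
Let $I$ be the prime of $C$ corresponding to $P$, and put $\mathfrak p=I\cap Z$ and $K=Q(Z/\mathfrak p)$. Take $M$ from Lemma \ref{lem: action}, and let $V$ be a non-zero $\Gamma$-stable part of least rank. As $V$ is closed and $T$-stable, it is also $C$-stable. Write $\iota=\iota_V$.

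\textbf{Step 1: $\iota$ is a valuation on $K$.} A non-zero $c\in Z/\mathfrak p$ is regular in $C/I$. By Lemma \ref{lem: action}(ii), it acts as a unit of $\E(M)$, and it commutes with $\Gamma$ and $\pi$. Thus $Vc$ is a non-zero $\Gamma$-stable part inside $V$, and so $Vc=V$. Hence $K$ acts on $V$.

Let $c\in K^\times$, and apply Proposition \ref{propn: slopes} to $V$ and the group generated by $\Gamma$, $\pi$ and $c$. By minimality, $V$ is isoclinic. By \eqref{eqn: bounded}, $\iota(c)\geq0$ if and only if $c$ is bounded on $V$. Sums and products of commuting bounded operators are bounded. So $\iota$ is a $\ZZ$-valued valuation on $K$, possibly trivial.

\textbf{Step 2: embedding $R/P$ in a completed quantum torus.} Filter the ring
$$T_K=T\otimes_{Z(T)}K=\bigoplus_{\nu\in Y}y_\nu K\qquad\text{by}\qquad w\Big(\sum_\nu y_\nu c_\nu\Big)=\min_\nu\big(\iota(y_\nu)+\iota(c_\nu)\big).$$
This is a ring filtration, since $\iota$ is a homomorphism on $\E(V)^\times$. Let $\mathcal T$ be the completion of $T_K$.

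By Lemma \ref{lem: action}(i), Corollary \ref{cor: components} and \eqref{eqn: index}, the image in $T_K$ of any $b\in B_n$ satisfies $w(b)\geq\rho(V)(n-\kappa)$. So the map $B\to T_K$ extends by continuity to a ring homomorphism $\Bh\to\mathcal T$.

Let $f\in\Bh$. The differences $f^{(\nu)}-f_{<n}^{(\nu)}$ have order tending to infinity, so by \eqref{eqn: index} their images in $K$ tend to zero. Hence the $\nu$-component of the image of $f$ in $\mathcal T$ is $y_\nu(f^{(\nu)}+\mathfrak p)$. Since $I$ is split, the kernel of $\Bh\to\mathcal T$ is $I\cap\Bh$. Thus $R/P$ embeds in $\mathcal T$.

\textbf{Step 3: embedding $\mathcal T$ in a matrix ring.} Choose a torsion-free subgroup $Y'\leq Y$ of index $m$, and let $\mathcal T'$ be the closure of $\bigoplus_{\nu\in Y'}y_\nu K$ in $\mathcal T$. The ring $\gr K$ is a field or a Laurent polynomial ring over a field, and $\gr\mathcal T'$ is an iterated skew Laurent polynomial ring over it. So $\gr\mathcal T'$ is a Noetherian domain, and hence so is the complete ring $\mathcal T'$.

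As a right $\mathcal T'$-module, $\mathcal T$ is free of rank $m$. Left multiplication therefore embeds $\mathcal T$ in $M_m(F)$, where $F=Q(\mathcal T')$.

Finally, a prime Goldie ring of rank $n$ has a chain of right annihilators of length $n$. This gives rise to a chain of the same length in any overring, so $n\leq m$.
\end{proof}

\subsection{Normal separation and catenarity}

\begin{thm}\label{thm: separation}
$R$ is normally separated.
\end{thm}

\begin{proof}
Let $P\subsetneq P'$ be primes, with $P\in\Spec_JR$. If $P'$ lies in a different stratum, then $e_J$ is normal modulo $P$ and belongs to $P'$ but not to $P$.

Otherwise, Theorem \ref{thm: control} provides an element $c\in Z_J$ which lies in $P'C_J$ but not in $PC_J$. For large $m$, the element $e_J^mc$ lies in $R/JR$, and it is normal there. It belongs to the image of $P'$ but not to that of $P$.
\end{proof}

The passage from normal separation to catenarity is Gabber's argument. See \cite{GLe} for affine algebras, and \cite{YZ,WZ,LW} for its use with complete local algebras; the height formula for $A$ is due to \cite{GLL}. We include the details, as they are short.

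\begin{thm}\label{thm: catenary}
If $P\subsetneq P'$ are primes of $R$ with no prime strictly between them, then $d(R/P')=d(R/P)-1$. Hence $R$ is catenary, and $\operatorname{ht}(P)+d(R/P)=N$ for every prime $P$.
\end{thm}

\begin{proof}
Put $S=R/P$, $\mathfrak q=P'/P$ and $m=d(S)$. By Theorem \ref{thm: separation}, $\mathfrak q$ contains a non-zero normal element $c$, which is regular as $S$ is prime. Then $\mathfrak q$ is minimal over $cS$, and $d(S/\mathfrak q)\leq d(S/cS)\leq m-1$.

For the reverse inequality, consider
$$W=\{y\in S[c^{-1}]:d((yS+S)/S)\leq m-2\}.$$
This is an $S$-bimodule. It is stable under conjugation by $c^{\pm1}$, so $cW=Wc$. By Lemma \ref{lem: ideals}(iii) and Property \ref{props: dimension}(ii), we have $W\subseteq c^{-n}S=Sc^{-n}$ for some $n$. In particular $W$ is finitely generated on both sides.

The right module $W/cW\cong c^{-1}W/W$ has no non-zero submodule of dimension at most $m-2$, by the definition of $W$. Let $\mathfrak a$ be its right annihilator in $S$. Then
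$$c\in\mathfrak a\qquad\text{and}\qquad\mathfrak a^{n+1}\subseteq W\mathfrak a^{n+1}\subseteq c^{n+1}W\subseteq cS.$$
So $\mathfrak q$ contains $\mathfrak a$ and is minimal over it. The ring $\overline S=S/\mathfrak a$ embeds, as a right module, in a finite direct sum of copies of $W/cW$. Hence all of its non-zero right ideals have dimension at least $m-1$.

Write zero as a product of minimal primes of $\overline S$ with as few factors as possible. The image $\overline{\mathfrak q}$ of $\mathfrak q$ must occur in this product. So there are ideals $\mathfrak x,\mathfrak y$ of $\overline S$ with $\mathfrak x\overline{\mathfrak q}\mathfrak y=0$ and $\mathfrak x\mathfrak y\neq0$. Then $\mathfrak x\mathfrak y$ is a quotient of $(\mathfrak x/\mathfrak x\overline{\mathfrak q})\otimes\mathfrak y$, and Lemma \ref{lem: ideals}(ii) gives
$$m-1\leq d(\mathfrak x\mathfrak y)\leq d(\mathfrak x/\mathfrak x\overline{\mathfrak q})\leq d(S/\mathfrak q).$$

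It follows that the length of a saturated chain of primes is the difference between the dimensions at its two ends. As $R$ is a domain with $d(R)=N$, the remaining statements follow.
\end{proof}

This completes the proof of Theorem \ref{D}.

\subsection{Examples}

Let $q\in k^\times$ be a scalar which is not a root of unity. In both examples below, Theorem \ref{C} shows that all primes of $R$ are completely prime.

\begin{ex}\label{ex: matrices}
Let $A=\mathcal O_q(M_2(k))$, with its usual generators $a,b,c,d$ and quantum determinant $\Delta=ad-qbc$, and take $J=0$. The graded primes of height one are generated by $b$, $c$ and $\Delta$, so we may take $e_J=bc\Delta$.

The centre of $A[e_J^{-1}]$ is $k[\Delta^{\pm1},(bc^{-1})^{\pm1}]$. The powers of $\Delta^i(bc^{-1})^j$ have a common denominator only when $j=0$ and $i\geq0$. Hence
$$Z_0=k((\Delta))[(bc^{-1})^{\pm1}].$$
The non-zero primes of $R$ which contain none of $b$, $c$ and $\Delta$ therefore correspond to the monic irreducible polynomials over $k((\Delta))$ with non-zero constant term. For instance, each $\lambda\in k[[\Delta]]^\times$ gives a prime containing $b-\lambda c$. If $\lambda$ is transcendental over $k(\Delta)$, then this prime meets $A$ in zero.
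\end{ex}

\begin{ex}
Let $A=U_q(\mathfrak n^+)$ in type $A_2$, with Chevalley generators $E_1,E_2$, and put $\Omega_\pm=E_1E_2-q^{\pm1}E_2E_1$. The graded primes are
$$0,\qquad(\Omega_+),\qquad(\Omega_-),\qquad(E_1),\qquad(E_2),\qquad(E_1,E_2).$$
For the first, fourth and fifth of these, $X_J$ has rank one. It contains the weight of a non-scalar central element of $A/J$, namely $\Omega_+\Omega_-$, $E_2$ or $E_1$ respectively. So $\Sigma_J\cong\mathbb N$, and $Z_J$ is a field of Laurent series. For the other three, $Z_J=k$. Thus $R$ has exactly six prime ideals, although $A$ has infinitely many.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ard} K. Ardakov, Prime ideals in nilpotent Iwasawa algebras, \emph{Invent. Math.} 190 (2012), 439--503.

\bibitem{Bj} J.-E. Bj\"ork, The Auslander condition on Noetherian rings, in \emph{S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paule Malliavin}, Lecture Notes in Math. 1404, Springer, 1989, 137--173.

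\bibitem{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.

\bibitem{Cau} G. Cauchon, Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques, \emph{J. Algebra} 260 (2003), 476--518.

\bibitem{GLa} K. R. Goodearl and S. Launois, Catenarity in quantum nilpotent algebras, \emph{Proc. Amer. Math. Soc. Ser. B} 7 (2020); arXiv:2008.01423.

\bibitem{GLL} K. R. Goodearl, S. Launois and T. H. Lenagan, Tauvel's height formula for quantum nilpotent algebras, \emph{Comm. Algebra} 47 (2019); arXiv:1805.06590.

\bibitem{GLe} K. R. Goodearl and T. H. Lenagan, Catenarity in quantum algebras, \emph{J. Pure Appl. Algebra} 111 (1996), 123--142.

\bibitem{GL94} K. R. Goodearl and E. S. Letzter, Prime factor algebras of the coordinate ring of quantum matrices, \emph{Proc. Amer. Math. Soc.} 121 (1994), 1017--1025.

\bibitem{GL98} K. R. Goodearl and E. S. Letzter, Prime and primitive spectra of multiparameter quantum affine spaces, in \emph{Trends in Ring Theory}, CMS Conf. Proc. 22, 1998, 39--58.

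\bibitem{GL00} K. R. Goodearl and E. S. Letzter, The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1381--1403.

\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem{JW1} A. Jones and W. Woods, Bounded skew power series rings for inner $\sigma$-derivations, arXiv:2408.10545.

\bibitem{JW2} A. Jones and W. Woods, Skew power series rings with automorphisms of finite inner order, arXiv:2508.21160.

\bibitem{Let} E. S. Letzter, Prime ideals of noetherian skew power series rings, \emph{Israel J. Math.} 192 (2012); arXiv:0809.4176.

\bibitem{LW} E. S. Letzter and L. Wang, Prime ideals of $q$-commutative power series rings, \emph{Algebr. Represent. Theory} 14 (2011); arXiv:0707.3627.

\bibitem{LVO} H. Li and F. Van Oystaeyen, \emph{Zariskian Filtrations}, Kluwer, 1996.

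\bibitem{Wang} L. Wang, Completions of quantum coordinate rings, \emph{Proc. Amer. Math. Soc.} 137 (2009); arXiv:0710.3749.

\bibitem{Wil} G. Willis, The structure of totally disconnected, locally compact groups, \emph{Math. Ann.} 300 (1994), 341--363.

\bibitem{WZ} Q.-S. Wu and J. J. Zhang, Homological identities for noncommutative rings, \emph{J. Algebra} 242 (2001), 516--535.

\bibitem{YZ} A. Yekutieli and J. J. Zhang, Rings with Auslander dualizing complexes, \emph{J. Algebra} 213 (1999), 1--51.

\end{thebibliography}

\end{document}
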